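\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BMO}{{\rm BMO}}

\begin{document}

\title[Multilinear fractional integrals]{The sharp weighted bounds for multilinear fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_\alpha$, $0<\alpha<md$, be the $m$ linear fractional integral on $\R^d$ and let $[\vec w]$ be the multilinear Muckenhoupt--Wheeden constant. For all $1<p_i<\infty$ and $0<q<\infty$ with $\frac1q=\sum_i\frac1{p_i}-\frac\alpha d$, we find the least $s$ such that
$$
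\Big\|I_\alpha(\vec f)\prod_{i=1}^mw_i\Big\|_{L^q}
\le C[\vec w]^s\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}}.
$$
It is the maximum of $(\#J-\alpha/d)/\sum_{i\in J}1/p_i'$ over the nonempty proper subsets $J$ of $\{0,\ldots,m\}$, where $p_0'=q$. This settles the cases left open by Li, Moen and Sun and shows that, for $m\ge2$, their formula fails in all of them. We also find the best exponents for the fractional maximal operator, for the weak type inequality and for iterated commutators. The main tool is the parallel corona decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
In this paper we determine how the weighted norms of the multilinear fractional integral depend on the weights. The setting is as follows. Cubes in $\R^d$ have sides parallel to the axes, and $\fint$ denotes an average. Let $m\ge1$, $0<\alpha<md$ and $\gamma:=\alpha/d$. The fractional integral of Kenig and Stein \cite{KeSt} and the associated maximal operator are
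\begin{align*}
I_\alpha(\vec f)(x)&:=\int_{(\R^d)^m}
\frac{f_1(y_1)\cdots f_m(y_m)}{(|x-y_1|+\cdots+|x-y_m|)^{md-\alpha}}\,d\vec y,\\
M_\alpha(\vec f)(x)&:=\sup_{Q\ni x}|Q|^{\gamma}\prod_{i=1}^m\fint_Q|f_i|\,dy.
\end{align*}
Throughout, $1\le p_i<\infty$ and $0<q<\infty$ satisfy
$$
\frac1q=\sum_{i=1}^m\frac1{p_i}-\gamma,
$$
and $p_i'$ is the exponent dual to $p_i$. For measurable $w_i:\R^d\to(0,\infty)$, put $w:=w_1\cdots w_m$ and
$$
[\vec w]_Q:=|Q|^{\gamma-m}\|w\|_{L^q(Q)}\prod_{i=1}^m\|w_i^{-1}\|_{L^{p_i'}(Q)},
\qquad
[\vec w]:=\sup_Q\,[\vec w]_Q.
$$
We write $\vec w\in A_{\vec p,q}$ if $[\vec w]<\infty$. (The constant used in \cite{LaMoPeTo,LiMoSu,Mo} is $[\vec w]^q$, and the exponents quoted below are converted accordingly.) For $p_i>1$, Moen \cite{Mo} showed that $A_{\vec p,q}$ characterizes the weighted boundedness of both operators. The problem is to find the least $s$ for which
\begin{equation}\label{1.1}
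\|T(\vec f)w\|_{L^q}\le C[\vec w]^s\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}}
\end{equation}
holds with $C$ independent of $\vec w$ and $\vec f$, where $T=I_\alpha$ or $T=M_\alpha$.

The linear case was solved by Lacey, Moen, P\'erez and Torres.

\begin{proposition}[{\rm\cite{LaMoPeTo}}]\label{prp1.1}
Let $m=1$ and $p_1>1$. The least $s$ in \eqref{1.1} is $(1-\gamma)p_1'$ for $M_\alpha$ and $(1-\gamma)\max\{p_1',q\}$ for $I_\alpha$. For the weak type inequality of $I_\alpha$ it is $(1-\gamma)q$.
\end{proposition}

To treat $q$ and the $p_i'$ alike, we put $p_0':=q$. Li, Moen and Sun extended the strong type bounds to the case in which one of these exponents is much larger than the others.

\begin{proposition}[{\rm\cite[Theorems 1.1 and 1.2]{LiMoSu}}]\label{prp1.2}
Let $0<\alpha<d$ and $1<p_i<\infty$. Let $\Gamma=\{1,\ldots,m\}$ if $T=M_\alpha$, and $\Gamma=\{0,\ldots,m\}$ if $T=I_\alpha$. Suppose that some $j\in\Gamma$ satisfies
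\begin{equation}\label{1.2}
(1-\gamma)p_j'\ge p_i'\quad\text{for all }i\in\Gamma\setminus\{j\}.
\end{equation}
Then the least $s$ in \eqref{1.1} is $(1-\gamma)\max_{i\in\Gamma}p_i'$.
\end{proposition}

Upper and lower estimates for the best exponent of $M_\alpha$ were given by Mei, Xue and Lan \cite{MeXuLa}. As far as we know, the general case has remained open. We solve it, with no restriction on $\alpha$, $p_i$ or $q$, by adapting the parallel corona argument in Tanaka's proof of the $n$ linear embedding theorem \cite{Ta}.

For $i=0,\ldots,m$, set $a_i:=1/p_i'$ and $b_i:=1-a_i$. Thus $b_i=1/p_i$ for $i\ge1$, while $b_0$ may be negative, and
\begin{equation}\label{1.3}
\sum_{i=0}^ma_i=m-\gamma,\qquad
\sum_{i\ne j}b_i=a_j+\gamma\quad(j=0,\ldots,m).
\end{equation}
For $J\subset\{0,\ldots,m\}$, set $a_J:=\sum_{i\in J}a_i$ and, when $a_J>0$,
$$
\kappa(J):=\frac{\#J-\gamma}{a_J}.
$$
In the four theorems below $s\ge0$, and each inequality in (a) is required for all $\vec w\in A_{\vec p,q}$ and all $\vec f$, with one constant $C$.

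\begin{theorem}\label{thm1.3}
Let $1<p_i<\infty$. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[{\rm(a)}] Inequality \eqref{1.1} holds for $T=M_\alpha$.
\item[{\rm(b)}] $s\ge\kappa(J)$ for every nonempty $J\subset\{1,\ldots,m\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm1.4}
Let $1<p_i<\infty$. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[{\rm(a)}] Inequality \eqref{1.1} holds for $T=I_\alpha$.
\item[{\rm(b)}] $s\ge\kappa(J)$ for every nonempty $J\subsetneq\{0,\ldots,m\}$.
\end{itemize}
\end{theorem}

The sets that contain $0$ are exactly the ones responsible for the weak type. Here the endpoints $p_i=1$ are included.

\begin{theorem}\label{thm1.5}
Let $1\le p_i<\infty$. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[{\rm(a)}] $\displaystyle\|I_\alpha(\vec f)\|_{L^{q,\infty}(w^q\,dx)}\le C[\vec w]^s\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}}$.
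\item[{\rm(b)}] $s\ge\kappa(J)$ for every $J$ with $0\in J\subsetneq\{0,\ldots,m\}$.
\end{itemize}
\end{theorem}

For a real function $\beta\in\BMO$ and nonnegative integers $k_1,\ldots,k_m$, let $I_{\alpha,\beta}^{\vec k}$ be the iterated commutator, obtained by multiplying the kernel of $I_\alpha$ by $\prod_{i=1}^m(\beta(x)-\beta(y_i))^{k_i}$.

\begin{theorem}\label{thm1.6}
Let $1<p_i<\infty$. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[{\rm(a)}] Inequality \eqref{1.1} holds for $T=I_{\alpha,\beta}^{\vec k}$, uniformly in $\|\beta\|_{\BMO}\le1$.
\item[{\rm(b)}] $s\ge\kappa(J)+\sum_{i=1}^mk_i\max\{p_i',q\}$ for every nonempty $J\subsetneq\{0,\ldots,m\}$.
\end{itemize}
\end{theorem}

Moreover, the proofs show that in each theorem the supremum of the operator norms over $[\vec w]\le t$ is comparable to $t^s$ for large $t$, where $s$ is the least exponent allowed by (b).

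Notice that $\kappa(\{j\})=(1-\gamma)p_j'$, and that $\kappa(J\cup\{i\})$ is a weighted mean of $\kappa(J)$ and $p_i'$ when $i\notin J$. Hence, for $m\ge2$, the formula of Proposition \ref{prp1.2} is correct only when \eqref{1.2} holds. For example, if $p_1=\cdots=p_m=q'$, the best exponent for $I_\alpha$ is $1+\frac1m$, whatever $\alpha$ is. At the endpoint $p_1=\cdots=p_m=1$, the best weak type exponent is $1$.

For $q>1$, Theorem \ref{thm1.4} is an $m+1$ linear embedding theorem in the range of \cite[Theorem 1.3]{Ta}. H\"older's inequality alone loses a factor for each of the $m+1$ weights, and this brings in $\kappa(\{0,\ldots,m\})=1+\frac1{m-\gamma}$. The example above shows that this can be too large. From \cite{Ta}, which follows Hyt\"onen's bilinear argument \cite{Hy}, we take the idea of running $m+1$ families of principal cubes at once and sorting the cubes according to which stopping parent is the smallest. The weight attached to that parent causes no loss. This is why only proper subsets occur.

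Several other ingredients are known. Lemma \ref{lem3.1} and its use with sparse families come from \cite{LiMoSu}. The upper bound in Theorem \ref{thm1.3} refines that argument by an optimal choice of H\"older exponents, and our basic examples are variants of the power weights used there. Sorting cubes by the size of $[\vec w]_Q$ goes back to \cite{LaPeRe}. The proof of Theorem \ref{thm1.5} ends with a summation in the manner of Hedberg \cite{He}. The upper bound in Theorem \ref{thm1.6} follows from Theorem \ref{thm1.4} by the conjugation method (see \cite{BeMaMoStTo}), and the case $m=k_1=1$ is due to Cruz-Uribe and Moen \cite{CrMo1}. Related work includes the mixed $A_p$--$A_\infty$ estimates of Zorin-Kranich \cite{Zo}, the weak type bounds for multilinear singular integrals in \cite{NiStSw}, and the embedding theorems for fractional sparse operators in \cite{HaKaSaTa}.

Below, $c$ and $C$ are positive constants that depend only on $d$, $m$, $\alpha$, the $p_i$, $s$ and $\vec k$, and $A\approx B$ means $cB\le A\le CB$. We put $w_0:=w^{-1}$, so that $w_0w_1\cdots w_m=1$. When $a_i>0$ we put $\sigma_i:=w_i^{-1/a_i}$ and identify it with the measure $\sigma_i\,dx$. In particular, $\sigma_0=w^q$.

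\section{Proof of the necessity}\label{sec2}
In this section we show that (a) implies (b) in each theorem. All the examples are built from one weight.

\begin{lemma}\label{lem2.1}
For $N\ge1$, let
$$
\omega_N(x):=\min\big\{1,\max\{|x|,e^{-2N}\}\big\}^{-d},
\qquad B_n:=\{|x|<e^{-n}\}.
$$
Then $\int_{B_n}\omega_N\,dx\approx N$ for $0\le n\le N$, and $\fint_Q\omega_N\,dx\le CN\inf_Q\omega_N$ for every cube $Q$.
\end{lemma}

\begin{proof}
In polar coordinates, $\int_{B_n}\omega_N\,dx=|B_0|(1+d(2N-n))$. Let $Q$ have side $\ell$. If $\ell\le\max\{{\rm dist}(Q,0),e^{-2N}\}$, then $\omega_N$ is comparable to a constant on $Q$. Otherwise $Q\subset\{|x|\le C\ell\}$ and $\ell>e^{-2N}$, so $\inf_Q\omega_N\ge c\max\{1,\ell^{-d}\}$, while $\int_Q\omega_N\,dx\le CN+\ell^d$.
\end{proof}

Fix a set $J$ that maximizes $\kappa(J)$ among the sets allowed in (b). Some allowed set has $m$ elements, so $\kappa(J)\ge1$ by \eqref{1.3}. Choose $j\notin J$, taking $j=0$ if $0\notin J$. Let $N$ be a positive integer, let $\omega:=\omega_N$, and define $w_0,\ldots,w_m$ by
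$$
w_i:=\omega^{-a_i}\quad(i\in J),\qquad
w_j:=\omega^{a_J},\qquad
w_i:=1\quad\text{otherwise}.
$$
Their product is $1$, as required. By Lemma \ref{lem2.1},
\begin{equation}\label{2.1}
[\vec w]\le\sup_Q\Big(\fint_Q\omega\,dx\Big)^{a_J}\big(\inf_Q\omega\big)^{-a_J}\le CN^{a_J}.
\end{equation}
For $i=1,\ldots,m$, let $f_i:=\omega^{b_i}w_i^{-1}1_{B_0}$. By \eqref{1.3},
\begin{equation}\label{2.2}
\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}}\approx N^{\gamma+1/q}.
\end{equation}
Set
$$
\lambda_n:=|B_n|^\gamma\prod_{i=1}^m\fint_{B_n}f_i\,dx,
\qquad
\Phi:=\sum_{n=0}^N\lambda_n1_{B_n}.
$$
Since $\gamma<m$, summing a geometric series gives
$$
\sum_{n=0}^N|B_n|^{\gamma-m}1_{B_n}(x)\prod_{i=1}^m1_{B_n}(y_i)
\le C\Big(\sum_{i=1}^m|x-y_i|\Big)^{\alpha-md}.
$$
Hence $I_\alpha(\vec f)\ge c\,\Phi$. Also $M_\alpha(\vec f)\ge c\lambda_n$ on $B_n$.

Let $0\le n\le N$ and $x\in B_n\setminus B_{n+1}$. On this annulus $\omega\approx|B_n|^{-1}$, and each $f_i$ is a fixed power of $\omega$. Therefore $\fint_{B_n}f_i\ge cf_i(x)$ for every $i$. If $i\in J$, then $f_i=\omega1_{B_0}$, and Lemma \ref{lem2.1} improves this to $\fint_{B_n}f_i\ge cNf_i(x)$. As $f_1\cdots f_m=\omega^{\gamma+1/q}w^{-1}$ on $B_0$, we obtain
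\begin{equation}\label{2.3}
\lambda_n\ge cN^{\#(J\setminus\{0\})}\omega(x)^{1/q}w(x)^{-1}.
\end{equation}

\medskip
\paragraph{{\bf Proof of (b) of Theorems \ref{thm1.3}, \ref{thm1.4} and \ref{thm1.5}.}}
Suppose that $0\notin J$. Each of the $N+1$ annuli has $\omega$-measure comparable to $1$, so \eqref{2.3} gives
\begin{equation}\label{2.4}
\Big\|w\max_{0\le n\le N}\lambda_n1_{B_n}\Big\|_{L^q}\ge cN^{\#J+1/q}.
\end{equation}
Suppose that $0\in J$. Then $w^q=\omega$, and \eqref{2.3} reads $\lambda_n\ge cN^{\#J-1}$. Thus $\Phi\ge cN^{\#J}$ on $B_N$, and Lemma \ref{lem2.1} gives
\begin{equation}\label{2.5}
\|\Phi\|_{L^{q,\infty}(w^q\,dx)}\ge cN^{\#J+1/q}.
\end{equation}
By \eqref{2.2}, \eqref{2.4} and \eqref{2.5}, the operator norm in question is, in each theorem, at least
$$
cN^{\#J-\gamma}=c\,(N^{a_J})^{\kappa(J)}.
$$
Comparing with \eqref{2.1} and letting $N\to\infty$, we get $s\ge\kappa(J)$.

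\medskip
\paragraph{{\bf Proof of (b) of Theorem \ref{thm1.6}.}}
We modify the example at a very small scale $h\le e^{-2N}$. Put $t:=N^{a_J}$ and $N_i:=t^{1/a_i}$ for $i=0,\ldots,m$. Let $v_i(\xi):=\omega_{N_i}(N_i\xi)$, $\xi\in\R$, where $\omega_{N_i}$ is now the one dimensional weight of Lemma \ref{lem2.1}. Then $v_i\ge1$, $v_i(\xi)=1$ for $|\xi|\ge1$, and
\begin{equation}\label{2.6}
\int_{-1}^1v_i\,d\xi\approx\int_{\{v_i\ge e^{N_i}\}}v_i\,d\xi\approx1,
\qquad
\fint_Iv_i\,d\xi\le CN_i\inf_Iv_i
\end{equation}
for every interval $I$. Being a truncation of $-\log|N_i\xi|$, the function $\log v_i$ has BMO norm at most $C$. With $x_1$ the first coordinate of $x\in\R^d$, define
$$
V_i(x):=\max_{n\in\Z}v_i\big(x_1/h-4i-4(m+1)n\big),
\qquad D_i:=\{V_i\ge e^{N_i}\}.
$$
The sets $\{V_i>1\}$, $i=0,\ldots,m$, consist of slabs, any two of which are at distance at least $2h$. Reading $i-1$ as $m$ when $i=0$, put
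$$
\tilde w_i:=w_iV_i^{-a_i}V_{i-1}^{a_{i-1}},
\qquad
\beta:=\log V_0-\sum_{i=1}^m\log V_i.
$$
Again $\tilde w_0\cdots\tilde w_m=1$. We claim that the constant of $(\tilde w_1,\ldots,\tilde w_m)$ is at most $Ct$ and that $\|\beta\|_{\BMO}\le C$.

If $Q$ has side at most $h$, the $w_i$ are comparable on $Q$ to constants with product $1$, and $Q$ meets at most one slab, say one belonging to $V_i$. By \eqref{2.6}, the local constant of the new weights on $Q$ is at most
$$
C\Big(\fint_QV_i\,dx\Big)^{a_i}\big(\inf_QV_i\big)^{-a_i}\le CN_i^{a_i}=Ct,
$$
and the mean oscillation of $\beta$ on $Q$ is at most $C$. If $Q$ has side greater than $h$, cover it by disjoint cubes of side $h$ inside $3Q$. On each of them $\sigma_i$ is comparable to a constant and $V_i$ has average at most $C$. Hence
$$
\int_Q\tilde w_i^{-1/a_i}\,dx\le\int_Q\sigma_iV_i\,dx\le C\sigma_i(3Q),
\qquad
\fint_Q|\beta|\,dx\le C.
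$$
Together with \eqref{2.1}, this proves the claim.

Let $\tilde f_i:=f_iV_i1_{D_i}$ and $\tilde w:=\tilde w_0^{-1}$. On $D_i$ all the other $V_l$ equal $1$. So
$$
(\tilde f_i\tilde w_i)^{p_i}=(f_iw_i)^{p_i}V_i1_{D_i},
\qquad
\tilde w^q1_{D_0}=w^qV_01_{D_0}.
$$
As $h\to0$, the bounded periodic function $V_i1_{D_i}$ converges weak$^*$ to its mean, which is comparable to $1$ by \eqref{2.6}. Thus, for small $h$ and all $0\le n\le N$,
$$
\int_{B_n}\tilde f_i\,dx\approx\int_{B_n}f_i\,dx,\quad
\|\tilde f_i\tilde w_i\|_{L^{p_i}}\approx\|f_iw_i\|_{L^{p_i}},\quad
\|1_{D_0}\Phi\tilde w\|_{L^q}\approx\|\Phi w\|_{L^q}.
$$
For $x\in D_0$ and $y_i\in D_i$ we have $\beta(x)-\beta(y_i)\ge N_0+N_i\ge t^{\max\{p_i',q\}}$. It follows that
$$
I_{\alpha,\beta}^{\vec k}(\tilde f_1,\ldots,\tilde f_m)
\ge c\,t^{\sum_ik_i\max\{p_i',q\}}\,\Phi\quad\text{on }D_0.
$$
By \eqref{2.2}, \eqref{2.4} and \eqref{2.5}, the norm of the commutator is at least
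$c\,t^{\kappa(J)+\sum_ik_i\max\{p_i',q\}}$. Dividing $\beta$ by a constant and letting $N\to\infty$, we obtain (b).

\section{Proof of the sufficiency}\label{sec3}
In this section we show that (b) implies (a). We begin with two lemmas. For a set $E\subset Q$ of positive measure and an index $i$ with $a_i>0$, write
$$
\rho_i(Q,E):=\sigma_i(Q)/\sigma_i(E)\ge1.
$$
A factor $\rho_i^{\,0}$ is read as $1$ also when $a_i=0$.

\begin{lemma}\label{lem3.1}
We have $[\vec w]\ge1$. If $E\subset Q$ and $|E|\ge|Q|/2$, then
$$
\prod_{i=0}^m\rho_i(Q,E)^{a_i}\le2^{m-\gamma}[\vec w].
$$
\end{lemma}

\begin{proof}
Since $\prod_iw_i^{-1}=1$ and $\sum_ia_i=m-\gamma$, H\"older's inequality gives
$$
|E|^{m-\gamma}\le\prod_{i=0}^m\|w_i^{-1}\|_{L^{1/a_i}(E)}
\le[\vec w]_Q|Q|^{m-\gamma}\prod_{i=0}^m\rho_i(Q,E)^{-a_i}.
$$
The case $E=Q$ gives the first assertion.
\end{proof}

\begin{lemma}\label{lem3.2}
Let $0\le j\le m$, and let $L=\emptyset$, or $L=\{0\}$ with $j\ne0$. Suppose that $b_i\ge0$ for $i\notin L\cup\{j\}$ and that
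$$
sa_J\ge\#J-\gamma\quad\text{whenever}\quad L\subset J\subset\{0,\ldots,m\}\setminus\{j\}.
$$
Then $s\ge1$, and there are numbers $t_i\ge0$, $i\ne j$, such that
$$
\sum_{i\ne j}t_i=a_j,\qquad t_i\le(s-1)a_i,\qquad t_i\le b_i\ \text{ if }i\notin L.
$$
\end{lemma}

\begin{proof}
The choice $J=\{0,\ldots,m\}\setminus\{j\}$ gives $s(m-\gamma-a_j)\ge m-\gamma$, so $s\ge1$. Now let $J:=L\cup\{i\ne j:sa_i<1\}$. For $i\ne j$, put $u_i:=(s-1)a_i$ if $i\in J$, and $u_i:=b_i$ otherwise. These numbers are nonnegative and obey the two upper bounds required of $t_i$. By \eqref{1.3},
$$
\sum_{i\ne j}u_i=\sum_{i\ne j}b_i-\sum_{i\in J}(1-sa_i)
=a_j+\gamma-\#J+sa_J\ge a_j.
$$
A suitable multiple of $(u_i)$ is the required $(t_i)$.
\end{proof}

By Lemma \ref{lem3.1}, these numbers satisfy
\begin{equation}\label{3.1}
\prod_{i\ne j}\rho_i(Q,E)^{t_i}\le C[\vec w]^{s-1}
\qquad(E\subset Q,\ |E|\ge|Q|/2).
\end{equation}

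Next we recall the reduction to dyadic and sparse sums (cf. \cite{CrMo2,LiMoSu}). We may assume that $f_i\ge0$ and $\|f_iw_i\|_{L^{p_i}}=1$. Then $f_i$ is locally integrable, by H\"older's inequality. Put
$$
\lambda_Q:=|Q|^{\gamma-m}\prod_{i=1}^m\int_Qf_i\,dx.
$$
There are $2^d$ dyadic grids $\cD^\tau$ such that every cube $P$ lies in a cube of one of them whose side is at most six times that of $P$ (see \cite[Proposition 2.2]{LiMoSu}). Splitting the integral defining $I_\alpha(\vec f)(x)$ according to the dyadic size of $\max_i|x-y_i|$, and applying this fact to cubes centered at $x$, we get the first of the bounds
$$
I_\alpha(\vec f)\le C\sum_\tau\sum_{Q\in\cD^\tau}\lambda_Q1_Q,
\qquad
M_\alpha(\vec f)\le C\sum_\tau\sup_{Q\in\cD^\tau}\lambda_Q1_Q.
$$
The second is immediate. So we fix one grid $\cD$.

We call a finite family $\cS\subset\cD$ sparse if, for each $S\in\cS$, the set
$$
E(S):=S\setminus\bigcup\{Q\in\cS:Q\subsetneq S\}
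$$
has measure at least $|S|/2$. These sets are pairwise disjoint. Let $\cQ\subset\cD$ be a finite family of cubes with $\mu_Q:=\prod_{i=1}^m\fint_Qf_i\,dx>0$. Put the maximal cubes of $\cQ$ into $\cS$. Whenever $S$ has been put into $\cS$, add the maximal $Q\in\cQ$ with $Q\subset S$ and $\mu_Q>2^m\mu_S$. By H\"older's inequality, the total measure of the added cubes is at most
$$
\frac1{2\mu_S^{1/m}}\sum_Q\prod_{i=1}^m\Big(\int_Qf_i\,dx\Big)^{1/m}\le\frac{|S|}2.
$$
Thus $\cS$ is sparse. If $S$ is the smallest cube of $\cS$ containing $Q\in\cQ$, then $\lambda_Q\le2^m(|Q|/|S|)^\gamma\lambda_S$. Since $\gamma>0$, it follows that
\begin{equation}\label{3.2}
\sum_{Q\in\cQ}\lambda_Q1_Q\le C\sum_{S\in\cS}\lambda_S1_S,
\qquad
\max_{Q\in\cQ}\lambda_Q1_Q\le C\max_{S\in\cS}\lambda_S1_S.
\end{equation}
By monotone convergence, for the strong type inequalities it suffices to estimate the right-hand sides uniformly in $\cS$.

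When $q>1$ we shall use duality. In that case we put $p_0:=q'$ and take a further function $f_0\ge0$ with $\|f_0w_0\|_{L^{p_0}}=1$. For each index $i$ with $1<p_i<\infty$, set
$$
g_i:=f_i/\sigma_i,\qquad
g_i^*:=\sup_{Q\in\cD}1_Q\fint_Qg_i\,d\sigma_i,\qquad
d\nu_i:=(g_i^*)^{p_i}\,d\sigma_i,
$$
and
$$
X_i(Q):=\sigma_i(Q)\inf_Q\,(g_i^*)^{p_i},\qquad Q\in\cD.
$$
Since $\|g_i\|_{L^{p_i}(d\sigma_i)}=1$, the dyadic maximal theorem gives $\nu_i(\R^d)\le C$. The definitions give, for $E\subset Q$ of positive measure,
\begin{equation}\label{3.3}
\int_Qf_i\,dx\le\sigma_i(Q)^{a_i}X_i(Q)^{b_i},
\qquad
X_i(Q)\le\rho_i(Q,E)\nu_i(E).
\end{equation}
In particular $X_i(Q)\le C$.

\begin{lemma}\label{lem3.3}
Let $1<p_i<\infty$ and $0\le j\le m$, and assume that $j=0$ or $q>1$. Suppose that $s\ge\kappa(J)$ for every nonempty $J\subset\{0,\ldots,m\}\setminus\{j\}$. Then, for every sparse family $\cS$,
$$
\Big(\sum_{Q\in\cS}\prod_{i\ne j}X_i(Q)^{b_i/a_j}\Big)^{a_j}\le C[\vec w]^{s-1}.
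$$
\end{lemma}

\begin{proof}
Take the $t_i$ of Lemma \ref{lem3.2} with $L=\emptyset$. As $X_i(Q)\le C$ and $t_i\le b_i$, it follows from \eqref{3.3} and \eqref{3.1} that
$$
\prod_{i\ne j}X_i(Q)^{b_i}\le C\prod_{i\ne j}X_i(Q)^{t_i}
\le C[\vec w]^{s-1}\prod_{i\ne j}\nu_i(E(Q))^{t_i}.
$$
Raise this to the power $1/a_j$ and sum over $Q$. Since $\sum_{i\ne j}t_i/a_j=1$, H\"older's inequality and the disjointness of the sets $E(Q)$ finish the proof.
\end{proof}

\paragraph{{\bf Proof of (a) of Theorem \ref{thm1.3}.}}
By \eqref{3.3}, $\lambda_Q\sigma_0(Q)^{1/q}\le[\vec w]\prod_{i=1}^mX_i(Q)^{b_i}$. Lemma \ref{lem3.3} with $j=0$ therefore gives
\begin{equation}\label{3.4}
\Big\|\Big(\sum_{Q\in\cS}\lambda_Q^q1_Q\Big)^{1/q}\Big\|_{L^q(d\sigma_0)}
=\Big(\sum_{Q\in\cS}\lambda_Q^q\sigma_0(Q)\Big)^{1/q}\le C[\vec w]^s.
\end{equation}
In view of \eqref{3.2}, this proves (a).

\medskip
\paragraph{{\bf Proof of (a) of Theorem \ref{thm1.4}.}}
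If $q\le1$, then $\sum\lambda_Q1_Q\le(\sum\lambda_Q^q1_Q)^{1/q}$, and \eqref{3.4} suffices. Let $q>1$. By duality, we have to bound
$$
\sum_{Q\in\cS}|Q|^{\gamma-m}\prod_{i=0}^m\int_Qf_i\,dx
=\sum_{Q\in\cS}[\vec w]_Q\prod_{i=0}^m\sigma_i(Q)^{b_i}\fint_Qg_i\,d\sigma_i.
$$
For $k=0,1,\ldots$, let $\Lambda_k$ be the part of this sum over
$$
\cS_k:=\{Q\in\cS:2^{-k-1}[\vec w]<[\vec w]_Q\le2^{-k}[\vec w]\}.
$$
We fix $k$ and prove that $\Lambda_k\le C2^{-k}[\vec w]^s$.

First we claim that, for every $G\in\cS_k$,
\begin{equation}\label{3.5}
\sum_{\substack{Q\in\cS_k\\Q\subset G}}\prod_{i=0}^m\sigma_i(Q)^{b_i}
\le C\prod_{i=0}^m\sigma_i(G)^{b_i}.
\end{equation}
Indeed, let $\varepsilon:=\min_ib_i/a_i>0$. For every cube $Q$,
$$
\prod_{i=0}^m\sigma_i(Q)^{b_i}
=[\vec w]_Q^\varepsilon\,|Q|^{\varepsilon(m-\gamma)}\prod_{i=0}^m\sigma_i(Q)^{b_i-\varepsilon a_i}.
$$
The exponents of $|Q|$ and of the $\sigma_i(Q)$ on the right are nonnegative, and their sum is $1+\gamma\ge1$. Also $[\vec w]_Q\le2[\vec w]_G$ for $Q\in\cS_k$. The cubes of $\cS$ that lie $n$ generations below $G$ are disjoint and have total measure at most $2^{-n}|G|$. By H\"older's inequality, those of them in $\cS_k$ contribute at most
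$$
2^\varepsilon\,2^{-n\varepsilon(m-\gamma)}\prod_{i=0}^m\sigma_i(G)^{b_i}
$$
to the left-hand side of \eqref{3.5}. Summing over $n\ge0$ proves the claim.

We now form the parallel corona. For each $i=0,\ldots,m$, let $\cF_i\subset\cS_k$ be the following family of principal cubes. It contains the maximal cubes of $\cS_k$. Together with a cube $F$ it contains the children of $F$, that is, the maximal $Q\in\cS_k$ with $Q\subset F$ and
$$
\fint_Qg_i\,d\sigma_i>2\fint_Fg_i\,d\sigma_i.
$$
Let $E_i(F)$ be the part of $F$ outside its children. The children have total $\sigma_i$-measure at most $\sigma_i(F)/2$, so $\rho_i(F,E_i(F))\le2$. The sets $E_i(F)$, $F\in\cF_i$, are disjoint, and \eqref{3.3} yields
\begin{equation}\label{3.6}
\sum_{F\in\cF_i}X_i(F)\le2\nu_i(\R^d)\le C.
\end{equation}

For $Q\in\cS_k$, let $\pi_i(Q)$ be the smallest cube of $\cF_i$ containing $Q$. The cubes $\pi_0(Q),\ldots,\pi_m(Q)$ are nested. Let $G$ be the smallest of them, so that $G\in\cF_j$ for some $j$. For every $i$ we have $G\subset\pi_i(Q)$, and hence
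$$
\fint_Qg_i\,d\sigma_i\le2\fint_{\pi_i(Q)}g_i\,d\sigma_i\le2\inf_Gg_i^*.
$$
Grouping the cubes $Q$ according to $j$ and $G$, and using \eqref{3.5}, we find that
$$
\Lambda_k\le C2^{-k}[\vec w]\sum_{j=0}^m\sum_{G\in\cF_j}\prod_{i=0}^mX_i(G)^{b_i}.
$$
For each $j$, H\"older's inequality with exponents $1/b_j$ and $1/a_j$ bounds the inner sum by
$$
\Big(\sum_{G\in\cF_j}X_j(G)\Big)^{b_j}
\Big(\sum_{G\in\cS}\prod_{i\ne j}X_i(G)^{b_i/a_j}\Big)^{a_j}.
$$
The first factor is bounded by \eqref{3.6}. Every $J$ that omits $j$ is a proper subset of $\{0,\ldots,m\}$, so (b) allows us to apply Lemma \ref{lem3.3}. It bounds the second factor by $C[\vec w]^{s-1}$. Thus $\Lambda_k\le C2^{-k}[\vec w]^s$, and summation over $k$ proves (a).

\medskip
\paragraph{{\bf Proof of (a) of Theorem \ref{thm1.5}.}}
Define a measure $\nu$ and its maximal function by
$$
d\nu:=\sum_{i=1}^m(f_iw_i)^{p_i}\,dx+\sum_{\substack{1\le i\le m\\p_i>1}}d\nu_i,
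\qquad
H:=\sup_{Q\in\cD}\frac{\nu(Q)}{\sigma_0(Q)}1_Q.
$$
Then $\nu(\R^d)\le C$, and so $\sigma_0(\{H>\lambda\})\le C/\lambda$ for all $\lambda>0$. It therefore suffices to prove the pointwise bound
\begin{equation}\label{3.7}
\sum_{Q\in\cD}\lambda_Q1_Q(x)\le C[\vec w]^sH(x)^{1/q}.
\end{equation}

Fix $x$. We may assume that $0<H(x)<\infty$. Let $Q_k\in\cD$ be the cube of side $2^k$ containing $x$, and put $E_k:=Q_k\setminus Q_{k-1}$. The product $P_k:=\prod_{i=1}^m\int_{Q_k}f_i\,dy$ tends to $0$ as $k\to-\infty$, and
$$
P_k-P_{k-1}\le\sum_{j=1}^m\int_{E_k}f_j\,dy\prod_{i\ne0,j}\int_{Q_k}f_i\,dy.
$$
Since $\sum_{l\ge k}|Q_l|^{\gamma-m}\le C|Q_k|^{\gamma-m}$, the left-hand side of \eqref{3.7} is at most $C\sum_{j=1}^m\sum_{k\in\Z}T_{j,k}$, where
$$
T_{j,k}:=|Q_k|^{\gamma-m}\int_{E_k}f_j\,dy\prod_{i\ne0,j}\int_{Q_k}f_i\,dy.
$$
The disjointness of the sets $E_k$ now plays the part of \eqref{3.6}.

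Fix $j\ge1$, take the $t_i$ of Lemma \ref{lem3.2} with $L=\{0\}$, and write $\rho_i=\rho_i(Q_k,E_k)$. By H\"older's inequality, for $i\ge1$ and $E\subset Q_k$,
$$
\int_Ef_i\,dy\le\|w_i^{-1}\|_{L^{p_i'}(Q_k)}\nu(E)^{b_i}.
$$
We use this with $E=E_k$ when $i=j$. For $i\ne0,j$, we take a geometric mean of the case $E=Q_k$ and \eqref{3.3}, and obtain
$$
\int_{Q_k}f_i\,dy\le\|w_i^{-1}\|_{L^{p_i'}(Q_k)}\,\nu(Q_k)^{b_i-t_i}\big(\rho_i\nu(E_k)\big)^{t_i}.
$$
If $p_i=1$, then $t_i=0$ and \eqref{3.3} is not needed. Put $\theta:=\sum_{i\ne0,j}(b_i-t_i)\ge0$. Notice that $0\le t_0\le a_j<1$ and
$$
b_j+\sum_{i\ne0,j}t_i=1-t_0,\qquad 1-t_0+\theta=\frac1q+\gamma.
$$
By \eqref{3.1}, $\prod_{i\ne0,j}\rho_i^{t_i}\le C[\vec w]^{s-1}\rho_0^{-t_0}$. Consequently,
$$
T_{j,k}\le C[\vec w]^s\sigma_0(Q_k)^{-1/q}\,\nu(Q_k)^\theta\,\nu(E_k)^{1-t_0}
\Big(\frac{\sigma_0(E_k)}{\sigma_0(Q_k)}\Big)^{t_0}.
$$

For $l\in\Z$, let $K_l:=\{k:2^{l-1}<\sigma_0(Q_k)\le2^l\}$ and $U_l:=\bigcup_{k\in K_l}Q_k$. This union is increasing, so
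$$
\sigma_0(U_l)\le2^l,\qquad\nu(U_l)\le C\min\{1,2^lH(x)\}.
$$
The sets $E_k$, $k\in K_l$, are disjoint subsets of $U_l$. Hence H\"older's inequality gives
$$
\sum_{k\in K_l}T_{j,k}\le C[\vec w]^s\,2^{-l/q}\min\{1,2^lH(x)\}^{1/q+\gamma}.
$$
As $\gamma>0$ and $1/q>0$, the right-hand side decays geometrically on both sides of $2^l=1/H(x)$. Its sum over $l$ is at most $C[\vec w]^sH(x)^{1/q}$. This proves \eqref{3.7}, and hence (a).

\medskip
\paragraph{{\bf Proof of (a) of Theorem \ref{thm1.6}.}}
Let $\|\beta\|_{\BMO}\le1$, let $Q$ be a cube, and write $\beta_Q:=\fint_Q\beta\,dx$. We use the stopping time of the John--Nirenberg theorem. Starting from $P=Q$, select the maximal dyadic subcubes of $P$ on which $|\beta-\beta_P|$ has average greater than $2$, and repeat inside each of them. Let $\Omega_n$ be the union of the cubes of the $n$th generation, with $\Omega_0=Q$. Then $\Omega_{n+1}$ fills at most half of each cube of the $n$th generation, and $|\beta-\beta_Q|\le2^{d+1}(n+1)$ almost everywhere on $\Omega_n\setminus\Omega_{n+1}$.

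Put $\eta_i:=(2^{m-\gamma}[\vec w])^{-p_i'}\le1$ for $i=0,\ldots,m$. By Lemma \ref{lem3.1}, $\sigma_i(\Omega_{n+1})\le(1-\eta_i)\sigma_i(\Omega_n)$. Thus $\sigma_i(\Omega_n)\le e^{-\eta_in}\sigma_i(Q)$, and integration of the distribution function gives
\begin{equation}\label{3.8}
\int_Q\exp\big(2^{-d-2}\eta_i|\beta-\beta_Q|\big)\,d\sigma_i\le C\sigma_i(Q).
\end{equation}
For $i=1,\ldots,m$, let $\delta_i:=c[\vec w]^{-\max\{p_i',q\}}$, with $c$ so small that
$$
p_i'\delta_i\le2^{-d-2}\eta_i,\qquad q\sum_{i=1}^m\delta_i\le2^{-d-2}\eta_0.
$$
For $\epsilon\in\{-1,1\}^m$, put $w_i^\epsilon:=w_ie^{\epsilon_i\delta_i\beta}$ and $w^\epsilon:=w_1^\epsilon\cdots w_m^\epsilon$. The local constant of these weights on $Q$ is unchanged when $\beta$ is replaced by $\beta-\beta_Q$. So \eqref{3.8} shows that $[\vec w^{\,\epsilon}]\le C[\vec w]$.

The kernel of $I_\alpha$ is positive, and $|u|^k\le k!\,\delta^{-k}(e^{\delta u}+e^{-\delta u})$ for real $u$. Therefore
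$$
|I_{\alpha,\beta}^{\vec k}(\vec f)|\,w
\le C\prod_{i=1}^m\delta_i^{-k_i}\sum_\epsilon
I_\alpha\big(e^{-\epsilon_1\delta_1\beta}f_1,\ldots,e^{-\epsilon_m\delta_m\beta}f_m\big)\,w^\epsilon.
$$
Since $e^{-\epsilon_i\delta_i\beta}f_iw_i^\epsilon=f_iw_i$, Theorem \ref{thm1.4}, applied with the weights $\vec w^{\,\epsilon}$, gives
$$
\|I_{\alpha,\beta}^{\vec k}(\vec f)w\|_{L^q}
\le C[\vec w]^{\max_J\kappa(J)+\sum_ik_i\max\{p_i',q\}},
$$
where $J$ runs over the nonempty proper subsets of $\{0,\ldots,m\}$. This proves (a).

\end{document}
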